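\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\e{\mathbf e}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\rad{\operatorname{rad}}
\def\Ad{\operatorname{Ad}}

\begin{document}

\title[Affine Lie algebras and the radial part of a Brownian sheet]{Affine Lie algebras, quantum random walks and the radial part of a Brownian sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor products of highest weight modules of an affine Lie algebra define a Markov chain on the dominant weights. Defosseux proved that this chain converges, modulo the imaginary root $\delta$, to a space-time Brownian motion conditioned to stay in the affine Weyl chamber. The chain is one commutative observable of a quantum random walk. We prove that the walk converges to a Brownian sheet and that, jointly, the chain converges to the radial part of this same sheet, while its $\delta$-coordinate converges to an independent Brownian motion. All affine types, drifts and starting points are allowed. The result comes from a limit theorem for arbitrary tensor products, which also gives an affine analogue of Heckman's theorem on asymptotic multiplicities.
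\end{abstract}

\maketitle

\section{Introduction}

In \cite{D2}, after the case of $\hat{\mathfrak{sl}}_2$ in \cite{D1}, Defosseux obtained a conditioned Brownian motion from the representations of an affine Lie algebra $\mathfrak g$. We recall the setting. Write $V(\lambda)$ for the irreducible module with dominant highest weight $\lambda$, $\ch_\lambda$ for its character, and $M_{\lambda,\omega}(\beta)$ for the multiplicity of $V(\beta)$ in $V(\lambda)\otimes V(\omega)$. If the characters converge at a real point $h$ of the Cartan subalgebra, then
\begin{equation}\label{Q}
Q_\omega(\lambda,\beta)=\frac{\ch_\beta(h)}{\ch_\lambda(h)\ch_\omega(h)}M_{\lambda,\omega}(\beta)
\end{equation}
is a Markov kernel on the dominant weights (see also \cite{LLP}). The main theorem of \cite{D2} concerns $h=\rho/n$, a weight $\omega$ of level $h^\vee$, and a starting point close to $nx$, with $x$ interior to the Weyl chamber. The chain is taken modulo $\delta$, sped up by $n$ and divided by $n$. Its limit is a space-time Brownian motion with drift $\rho$, conditioned to stay in the chamber. Versions for untwisted algebras, with other drifts and a start at the origin, are in \cite{D4,D5}.

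The limit process has a second description. A white noise on a compact Lie algebra can be read as a random connection on the circle, and the conjugacy class of its holonomy is called its radial part. For untwisted algebras it is proved in \cite{D3} that the radial part of a Brownian sheet has the law of the conditioned process. The chain and the sheet are thus related by an identity in law, found by computing both sides.

For a compact group much more is true. The chain is the highest weight of a quantum random walk. This walk converges to a Brownian motion on the Lie algebra, and the highest weight converges to the radial part of that Brownian motion (Biane \cite{Bi}; see also \cite{Ku}). The reason is that highest weights and radial parts are both read off from invariant polynomials. This argument is not available for affine algebras. The Casimir operator is an infinite sum, and the holonomy is only a measurable function of the noise.

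We prove that the conclusion holds nevertheless. Call \emph{currents} the operators by which the loop algebra acts on $V(\lambda)\otimes V(\omega)^{\otimes k}$, and let $\Lambda(k)$ be the highest weight of this module. Theorem \ref{main} states that, after rescaling,
\begin{equation}\label{informal}
\big(\text{currents},\ \Lambda \bmod\delta,\ \text{centred $\delta$-coordinate of }\Lambda\big)\longrightarrow\big(X_t,\ \rad X_t,\ B_t\big)_{t\ge0},
\end{equation}
where $X$ is a Brownian sheet and $B$ is an independent real Brownian motion. All mixed moments converge, whatever the order of the operators, and the last two components converge as processes in the Skorokhod topology. The theorem of \cite{D2} is a special case of the convergence of the middle component. The algebra may be twisted, the drift and the starting point may lie on walls, and $\omega$ may vary with $n$ as long as its level is $o(n)$.

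Behind this is Theorem \ref{general}, in which the factors are arbitrary. It describes all possible joint limits, when the total level is $O(n)$, of the currents and of the highest weights modulo $\delta$ of any finite number of subproducts, commuting or not. In particular it gives the limit of the chain when $\omega$ is of order $n$, and an affine version of Heckman's theorem \cite{H} for tensor product and branching multiplicities (Corollary \ref{heckman}). We do not obtain rates of convergence, and we do not consider the other scalings mentioned in the introduction of \cite{D2}.

Several ingredients are known. The conditioned Wiener measure on a coadjoint orbit and its Laplace transform are due to Frenkel \cite{F}, and to Wendt \cite{W} in the twisted case; we reprove what we need in our normalization. Gaussian limits for the currents alone are in the spirit of the algebraic central limit theorem \cite{GW}. The recursion we use for traces is familiar in conformal field theory \cite{Z}, and integration by parts is used in \cite{Ba} to determine the moments of other measures attached to loop groups. The description of the conditioned process by time inversion is taken from \cite{BD}. In physics, the idea that the highest weight is a quantized holonomy appears in \cite{BG,AM}. What is new here, to our knowledge, is the joint convergence. It rests on the fact that the highest weight can be approximated in $L^2$, for all large $n$, by a fixed polynomial in the currents.

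Section \ref{sl2} illustrates the result for $\hat{\mathfrak{sl}}_2$. Section \ref{algebra} fixes the notation and expresses the characters through a heat kernel. The quantum random walk is defined in Section \ref{walk}, and the limiting objects in Section \ref{noise}. Section \ref{limit} contains the limit theorem for arbitrary tensor products, and Section \ref{chain} the proof of \eqref{informal}.

\section{A holonomy problem}\label{sl2}

This section is an illustration and is not used later. Let $\mathfrak p$ be the space of traceless Hermitian $2\times2$ matrices, with inner product $(x|y)=2\tr(xy)$. Let $X_t(s)$, $t\ge0$, $s\in[0,1]$, be a standard Brownian sheet on $\mathfrak p$. For fixed $t>0$ solve the Stratonovich equation in $s$
$$t\,dU(s)=-2\pi i\circ dX_t(s)\,U(s),\qquad U(0)=1.$$
The holonomy $U(1)\in SU(2)$ has eigenvalues $e^{\pm i\pi z_t}$ with $z_t\in[0,1]$. The radial part of $X_t$ is the point $(t,tz_t)$.

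Now take the tensor product of $k=\lfloor 2nt\rfloor$ copies of the basic module of $\hat{\mathfrak{sl}}_2$, and give a vector of energy $N$ a weight proportional to $e^{-N/n}$. One can observe the spin $j\in[0,k/2]$ of the irreducible component, and also the action of a loop $e^{2\pi ims}x$. In this case our theorem says that
$$\frac1n\,e^{2\pi ims}x\longrightarrow\int_0^1e^{2\pi ims}(x|dX_t(s)),\qquad 2\cos\frac{2\pi j}{k}\longrightarrow\tr U(1),$$
jointly in $x,m,t$, with the same sheet $X$ in both limits. The two sides are linked by the kernel
$$q_t(a,z)=\sum_{r\ge1}e^{-\pi^2(r^2-1)t/2}\,\frac{\sin r\pi a}{\sin\pi a}\,\frac{\sin r\pi z}{\sin\pi z}.$$
It occurs in the characters (Proposition \ref{character}) and in the Laplace transform of $X_t$ given $z_t$ (Proposition \ref{frenkel}).

\section{Affine Lie algebras and their characters}\label{algebra}

\subsection{Loop algebras}
Let $G$ be a compact, simple, simply connected Lie group with Lie algebra $\mathfrak k$, and let $\sigma$ be a diagram automorphism, possibly trivial. Fix an invariant symmetric bilinear form $(\cdot|\cdot)$ on $\mathfrak k_\C$ which is positive definite on $\mathfrak p=i\mathfrak k$. Let $E\subset\mathfrak p$ be the $\sigma$-fixed part of the real span of the simple coroots.

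Let $\cL$ be the span of the loops $s\mapsto e^{2\pi ims}x$, where $m\in\mathbb Q$, $x\in\mathfrak k_\C$ and $\sigma x=e^{2\pi im}x$. They satisfy $f(s+1)=\sigma f(s)$. Let $\cL_\R$ be the subspace of $\mathfrak p$-valued loops; it contains $E$ as constant loops. Write $[f,g]_0$ for the pointwise bracket, $(f|g)=\int_0^1(f(s)|g(s))\,ds$, and $\partial f=f'/2\pi i$. Then $\mathfrak g=\cL\oplus\C K\oplus\C d$, with $K$ central and
$$[f,g]=[f,g]_0+(\partial f|g)K,\qquad [d,f]=\partial f,$$
is an affine Lie algebra, and every affine Lie algebra is of this form \cite[Theorems 7.4 and 8.3]{Kac}.

We extend the form by $(K|d)=1$, the vectors $K,d$ being isotropic and orthogonal to $\cL$. It identifies $\mathfrak h_\R=E\oplus\R K\oplus\R d$ with its dual, and $K$ with an imaginary root $\delta$. (Our $K$ and $\delta$ are positive multiples of those of \cite{Kac}.) The space $\cL$ is the sum of $E_\C$ and the root spaces $\mathfrak g_\alpha$.

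\subsection{Weights and highest weight modules}
The level of $\lambda\in\mathfrak h_\R$ is $\ell(\lambda)=(\lambda|K)$ and its $\delta$-coordinate is $(\lambda|d)$. Its projection on $\R d\oplus E$ along $\delta$ is denoted by $\bar\lambda$. The Weyl group $W$ acts on $E$ by $\overline{w(d+a)}=d+w\cdot a$. This action is generated by the reflections in the hyperplanes $(\alpha|d+a)=0$, where $\alpha$ is a real root. With $\alpha_i$ the simple roots, put
$$\cA=\{a\in E:(\alpha_i|d+a)\ge0\text{ for all }i\},\qquad \cC=\{\tau(d+a):\tau\ge0,\ a\in\cA\}.$$
The compact alcove $\cA$ is a fundamental domain, and $\cC$ is the closed Weyl chamber modulo $\delta$.

Let $P_+\subset\mathfrak h_\R$ be the set of dominant integral weights, $\rho$ the Weyl vector, and $\kappa=\ell(\rho)$. The levels of dominant weights form a discrete set, and $V(\lambda)$ has dimension one when $\ell(\lambda)=0$. We use the following facts from \cite[Chapters 10 and 11]{Kac}. Each $V(\lambda)$ has an inner product for which $\cL_\R$ and $\mathfrak h_\R$ act by symmetric operators. A finite tensor product of such modules is a direct sum of such modules. For $h\in\mathfrak h_\R$ of positive level the character $\ch_\lambda(h)=\tr_{V(\lambda)}e^h$ converges, and
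\begin{equation}\label{WK}
\ch_\lambda(h)\sum_{w\in W}\det(w)e^{(w\rho|h)}=\sum_{w\in W}\det(w)e^{(w(\lambda+\rho)|h)}.
\end{equation}

\subsection{Heat kernels}
Put $\e(a)=\exp(-2\pi ia)$ for $a\in E$, and give $G$ the bi-invariant metric for which $|2\pi ix|^2=(x|x)$, $x\in\mathfrak p$. By the \emph{class} of $u\in G$ we mean the set $\{\sigma(k)uk^{-1}:k\in G\}$. We need two facts.

First, every class meets $\e(E)$, and $\e(a)$, $\e(a')$ are in the same class if and only if $a'\in W\cdot a$ \cite[Section 2.2]{M}. So the class of $u$ is labelled by a point $[u]\in\cA$. Second, let $\Theta_a=\Ad(\e(a))^{-1}\sigma$. The image of Haar measure by $u\mapsto[u]$ has a density proportional to $|\det(\Theta_a-1)|$, the determinant being taken on the orthogonal complement of $E_\C$ in $\mathfrak k_\C$ \cite[Section 2.2]{W}.

Let $p_t$ be the density of Brownian motion on $G$ with respect to the Haar probability measure, and put
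$$q_t(a,z)=\int_Gp_t\big(\e(z)^{-1}\sigma(k)\e(a)k^{-1}\big)\,dk,\qquad a,z\in E,\qquad q_\infty=1.$$
This kernel is positive, smooth, symmetric, and $W$-invariant in each variable. It is the transition density of the class of a Brownian motion, with respect to the image of Haar measure. By the spectral gap of $G$, for every $t_0>0$ there are $C,c_0>0$ such that
\begin{equation}\label{gap}
|\log q_t(a,z)|+|\partial_t\log q_t(a,z)|\le Ce^{-c_0t},\qquad t\ge t_0,\quad a,z\in E.
\end{equation}
Let $g_t$ be the Gaussian density of variance $t$ on $E$, and let
$$u_t(a,z)=\sum_{w\in W}\det(w)g_t(w\cdot a-z).$$
On $\cA$ this is the kernel of Brownian motion killed at the boundary.

\begin{lem}\label{heat}
There are a function $\phi$ on $E$ and a constant $\nu>0$ such that the image of Haar measure on $\cA$ is $\phi(a)^2da$ and
$$u_t(a,z)=e^{-\nu t}\phi(a)\phi(z)q_t(a,z).$$
\end{lem}

\begin{proof}
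If $e^{2\pi ims}x\in\mathfrak g_\alpha$, then $\Theta_ax=e^{2\pi i(\alpha|d+a)}x$. The determinant above is therefore a product over the roots $\alpha\notin\Z\delta$, taken modulo $\Z\delta$. Imaginary roots give constant factors, and real roots have multiplicity one. So the density is $\phi^2$, where
$$\phi(a)=\mathrm{const}\prod_\alpha\sin\pi(\alpha|d+a)$$
and $\alpha$ runs over the real roots modulo $\Z\delta$ and sign. Proportional real roots are equal up to sign, so $\phi$ has simple zeros along the reflecting hyperplanes and no others. As $W$ permutes the factors up to sign, $\phi(w\cdot a)=\det(w)\phi(a)$.

The function $\Delta\phi$ is anti-invariant too, so $\Delta\phi/\phi$ extends to a $W$-invariant entire function on $E_\C$. It is a polynomial in the functions $\cot\pi(\alpha|d+a)$. Restrict it to a line $\zeta\mapsto a+\zeta v$, where $a,v\in E$ and $v$ is orthogonal to no real root. It is bounded for $|\mathrm{Im}\,\zeta|\ge1$ because the cotangents are, and for $|\mathrm{Im}\,\zeta|\le1$ because $W$ contains a lattice of translations. By Liouville's theorem $\Delta\phi=-2\nu\phi$ for a constant $\nu$, which is positive since $\phi$ vanishes on $\partial\cA$.

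The tangent space of the class at $\e(a)$ is a translate of the range of $\Theta_a-1$. For $a$ interior to $\cA$ it is the orthogonal complement of the tangent space of $\e(E)$. Hence a smooth class function $F$, with $f=F\circ\e$, satisfies $\int_G|\nabla F|^2=\int_\cA|\nabla f|^2\phi^2$. Integration by parts gives
$$(\Delta_GF)\circ\e=\phi^{-2}\operatorname{div}(\phi^2\nabla f)=\phi^{-1}(\Delta+2\nu)(\phi f).$$
Thus $e^{-\nu t}\phi\cdot(e^{t\Delta_G/2}F)\circ\e$ is a bounded solution of the heat equation on $E$, with anti-invariant initial value $\phi f$. It equals $\int_\cA u_t(a,\cdot)\phi(a)f(a)\,da$. Since $F$ is arbitrary, the lemma follows.
\end{proof}

For $\lambda\in P_+$ of level $\ell$, define $a_\lambda\in\cA$ by $\overline{\lambda+\rho}=(\ell+\kappa)(d+a_\lambda)$, and put
$$c(\ell)=\frac\nu\kappa-\frac\nu{\ell+\kappa},\qquad r_\lambda=(\lambda|d)+\frac{(\ell+\kappa)|a_\lambda|^2-\kappa|a_0|^2}2.$$
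The next formula is a form of the modular transformation of characters. It is convenient because \eqref{gap} controls it uniformly in the level.

\begin{prop}\label{character}
There is a constant $C_\lambda>0$ such that, for all real $n>0$ and all $z\in E$,
$$\ch_\lambda\Big(\frac{d+z}n\Big)=C_\lambda\exp\Big(\frac{r_\lambda}n+\frac{\ell|z|^2}{2n}+nc(\ell)\Big)\frac{q_{n/(\ell+\kappa)}(a_\lambda,z)}{q_{n/\kappa}(a_0,z)}.$$
\end{prop}

\begin{proof}
If $\bar\beta=L(d+a)$ with $L>0$, the identity $(w\beta|w\beta)=(\beta|\beta)$ gives
$$(w\beta|d+z)=(\beta|d)+\tfrac L2\big(|a|^2+|z|^2-|w\cdot a-z|^2\big).$$
So $\sum_w\det(w)e^{(w\beta|d+z)/n}$ equals
$$(2\pi n/L)^{\dim E/2}\,e^{((\beta|d)+L(|a|^2+|z|^2)/2)/n}\,u_{n/L}(a,z).$$
Insert this in \eqref{WK} for $\beta=\lambda+\rho$ and $\beta=\rho$, and apply Lemma \ref{heat}. This proves the formula where $\phi(z)\ne0$, and everywhere by continuity.
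\end{proof}

\section{Quantum random walks and Markov chains on the dominant weights}\label{walk}

From now on we fix $b\in E$, put $\gamma=d+b$, and take $h=\gamma/n$ in \eqref{Q}. The parameter $n$ is real and tends to infinity along an arbitrary sequence.

Let $M$ be a finite tensor product of modules $V(\lambda)$, and $\ell(M)$ the sum of their levels. The expectation of an operator $A$ on $M$ is
$$\langle A\rangle=\langle A\rangle_M=\frac{\tr_M(e^{\gamma/n}A)}{\tr_M e^{\gamma/n}}.$$
This state is the product of the corresponding states of the factors. For $f\in\cL$, the \emph{current} $\xi_n(f)$ is the action of $f/n$ on $M$. Thus
\begin{equation}\label{comm}
n[\xi_n(g),\xi_n(f)]=\xi_n([g,f]_0)+\frac{\ell(M)}n(\partial g|f).
\end{equation}
The \emph{highest weight} of $M$ is the $\mathfrak h_\R$-valued operator $\Lambda$ equal to $\lambda$ on the isotypic component of $V(\lambda)$. Functions of $\Lambda$ commute with the currents of $M$, but in general not with those of a single factor. Operators on a subproduct are extended by the identity on the other factors.

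All traces below converge absolutely. Indeed, let $v\in V(\lambda)$ be a unit vector of weight $\beta$, and let $e_\alpha$ run over orthonormal bases of the positive root spaces. The Casimir operator gives $2\sum\|e_\alpha v\|^2=(\lambda+\rho|\lambda+\rho)-(\beta+\rho|\beta+\rho)$, and $\|e_\alpha^*v\|^2=\|e_\alpha v\|^2+(\alpha|\beta)$. So the norms of our operators on weight spaces grow polynomially, while the characters converge on an open set.

The \emph{quantum random walk} started at $\lambda$ with step $\omega$ is the family of currents $\xi_n(k,f)$ of the modules $V(\lambda)\otimes V(\omega)^{\otimes k}$, $k\ge0$. Let $\Lambda(k)$ be the highest weights of these modules.

\begin{lem}
The operators $\Lambda(k)$ commute. Their joint law is that of the Markov chain with kernel $Q_\omega$ started at $\lambda$.
\end{lem}

\begin{proof}
For $j\le k$, a spectral projection of $\Lambda(j)$ is an endomorphism of the module $V(\lambda)\otimes V(\omega)^{\otimes k}$, so it commutes with $\Lambda(k)$. The joint eigenspace for $\lambda_0=\lambda,\lambda_1,\dots,\lambda_k$ consists of $\prod_jM_{\lambda_{j-1},\omega}(\lambda_j)$ copies of $V(\lambda_k)$. Its probability is therefore $\prod_jQ_\omega(\lambda_{j-1},\lambda_j)$.
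\end{proof}

The kernel $Q_\omega$ commutes with translations along $\delta$, so $\bar\Lambda(k)$ is also a Markov chain.

We say that $A$ is \emph{homogeneous} of degree $\chi\in\R$ if $[\gamma,A]=\chi A$. On such operators the state is almost a trace.

\begin{lem}\label{holder}
If $A$ is homogeneous of degree $\chi$, then
\begin{equation}\label{kms}
\langle A'A\rangle=e^{-\chi/n}\langle AA'\rangle.
\end{equation}
If $r$ is even and $A_1,\dots,A_r$ are homogeneous, then
$$|\langle A_1\cdots A_r\rangle|\le e^{C/n}\prod_{j=1}^r\big\langle(A_j^*A_j)^{r/2}\big\rangle^{1/r},$$
where $C$ depends only on $r$ and the degrees.
\end{lem}

\begin{proof}
Let $\varrho=e^{\gamma/n}/\tr e^{\gamma/n}$. Then $\varrho^sA=e^{s\chi/n}A\varrho^s$, and \eqref{kms} follows from the cyclicity of the trace. Up to factors $e^{O(1/n)}$, the same relation shows that $\langle A_1\cdots A_r\rangle$ equals $\tr\prod_j(\varrho^{1/r}A_j)$, and that the $r$-th power of the Schatten $r$-norm of $\varrho^{1/r}A_j$ equals $\langle(A_j^*A_j)^{r/2}\rangle$. H\"older's inequality for Schatten norms ends the proof.
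\end{proof}

\section{A conditioned white noise}\label{noise}

Let $\Omega$ be the space of continuous paths $\xi:[0,1]\to\mathfrak p$ with $\xi(0)=0$. For a piecewise $C^1$ function $f$ put $\xi(f)=\int_0^1(f|d\xi)$, defined by integration by parts. A \emph{polynomial} on $\Omega$ is a polynomial in finitely many $\xi(f)$, $f\in\cL$. These variables generate the Borel $\sigma$-field. Hence a probability measure on $\Omega$ whose Laplace transform is finite on $\cL_\R$ is determined by it, and the polynomials are dense in its $L^2$ space.

For $\tau>0$ let $\P_\tau$ be the Wiener measure of variance $\tau$. Under $\P_\tau$, the solution of
$$\tau\,dU(s)=-2\pi i\circ d\xi(s)\,U(s),\qquad U(0)=1,$$
is a Brownian motion on $G$, and $U(s)$ has density $p_{s/\tau}$. Fix an adapted Borel version of $U$ and define the \emph{radial part}
$$\rad_\tau\xi=\tau\Big(d+\big[\lim_{s\uparrow1}U(s)\big]\Big)\in\cC$$
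wherever the limit exists. We only use it under laws which are absolutely continuous with respect to $\P_\tau$ on every $[0,s]$, $s<1$, so the version does not matter. We put $\rad_0=0$.

For a piecewise $C^1$ function $f:[0,1]\to\mathfrak p$, let $H_f$ solve $H_f'=-2\pi ifH_f$ with $H_f(0)=1$, and put
$$\{f\}=[H_f(1)]\in\cA,\qquad N(f)=(f|b)+\tfrac12(f|f).$$
For a constant $z\in E$ one has $\{z\}=[\e(z)]$.

\begin{prop}\label{frenkel}
For every $x=\tau(d+a)\in\cC$ there is a probability measure $\mu_x=\mu_x^b$ on $\Omega$ such that $\rad_\tau\xi=x$ almost surely and
\begin{equation}\label{laplace}
\Phi_x(f):=\int e^{\xi(f)}d\mu_x=e^{\tau N(f)}\,\frac{q_{1/\tau}(a,\{f+b\})}{q_{1/\tau}(a,b)}.
\end{equation}
\end{prop}

\begin{proof}
For $\tau=0$ take the Dirac mass at $0$. Let $\tau>0$ and $u\in G$. Define a law $\P_{\tau,u}$ on paths indexed by $[0,1)$ by giving it the density $p_{(1-s)/\tau}(uU(s)^{-1})/p_{1/\tau}(u)$ with respect to $\P_\tau$ on $[0,s]$. Under this law $U$ is a Brownian bridge, so $U(s)\to u$.

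Tilting $\P_\tau$ by $e^{\xi(f1_{[0,s]})}$ adds the drift $\tau f$ to $\xi$ on $[0,s]$. Under the tilted law $H_f^{-1}U$ is a Brownian motion on $G$ up to time $s$, because it is driven by a deterministic rotation of the centred noise. As $p_t$ is central, we get
$$\E_{\tau,u}\,e^{\xi(f1_{[0,s]})}=e^{\frac\tau2\int_0^s|f|^2}\,\frac{p_{1/\tau}(H_f(s)^{-1}u)}{p_{1/\tau}(u)}.$$
The last ratio is bounded, uniformly in $f$ and $s$. So the increments of $\xi$ are sub-Gaussian, and $\xi$ extends continuously to $[0,1]$ by Kolmogorov's criterion. The formula for $2f$ gives uniform integrability, so the formula also holds for $s=1$.

Let $\mu_x^0$ be the mixture of the $\P_{\tau,u}$, $u=\sigma(k)\e(a)k^{-1}$, with weights proportional to $p_{1/\tau}(u)\,dk$. It satisfies the statement for $b=0$. In general take $\mu_x^b$ proportional to $e^{\xi(b)}\mu_x^0$.
\end{proof}

By \eqref{gap}, $\Phi_x(f)$ is continuous in $x$ on the whole of $\cC$. Hence so are the moments of $\mu_x$.

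For $g\in\cL$, let $\mathcal D_g$ be the derivation of the algebra of polynomials given by
$$\mathcal D_g\,\xi(f)=\xi([g,f]_0)+\tau(\partial g|f).$$

\begin{lem}\label{ibp}
Let $x\in\cC$ have level $\tau$, and let $z\in E$ and $g\in\mathfrak g_\alpha$. For every polynomial $P$,
$$(\alpha|d+z)\int\xi(g)P\,d\mu_x^z=\int\mathcal D_gP\,d\mu_x^z.$$
\end{lem}

\begin{proof}
First let $g\in i\cL_\R$ and $f\in\cL_\R$. Put $k=\exp(\varepsilon g)$ and $f^\varepsilon=\Ad(k)f-k'k^{-1}/2\pi i$. Then $H_{f^\varepsilon}(s)=k(s)H_f(s)k(0)^{-1}$ and $k(1)=\sigma(k(0))$, so $\{f^\varepsilon\}=\{f\}$. By \eqref{laplace}, $\int\exp(\xi(f^\varepsilon)-\frac\tau2(f^\varepsilon|f^\varepsilon))\,d\mu^0_x$ does not depend on $\varepsilon$. The derivative of $f^\varepsilon$ at $0$ is $[g,f]_0-\partial g$. Differentiating, which the Gaussian bound in \eqref{laplace} allows, we obtain
$$\int\xi(\partial g)e^{\xi(f)}d\mu^0_x=\int\big(\xi([g,f]_0)+\tau(\partial g|f)\big)e^{\xi(f)}d\mu^0_x.$$
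By linearity this holds for all $g\in\cL$. Replace $f$ by $f+z$. Since $(\partial g|z)=0$,
$$\int\xi(\partial g+[z,g]_0)e^{\xi(f)}d\mu^z_x=\int\big(\mathcal D_g\xi(f)\big)e^{\xi(f)}d\mu^z_x.$$
For $g\in\mathfrak g_\alpha$ one has $\partial g+[z,g]_0=(\alpha|d+z)g$. It remains to expand in powers of $f$.
\end{proof}

We now describe the limit processes. Let $x=\tau(d+a)\in\cC$. The \emph{Brownian sheet started from $x$} is the $\Omega$-valued process $(X_t)_{t\ge0}$ such that $X_0$ has law $\mu_x$ and $X_t(s)-X_0(s)-stb$ is a standard Brownian sheet on $\mathfrak p$, independent of $X_0$. We write $\rad X_t$ for $\rad_{\tau+t}X_t$.

Let $Z$ be the class of a Brownian motion on $G$ started at $\e(b)$. If $\tau>0$, condition it on $Z_{1/\tau}=a$; this amounts to a mixture of Brownian bridges on $G$. Put $Y_0=x$ and
$$Y_t=(\tau+t)\big(d+Z_{1/(\tau+t)}\big),\qquad t>0.$$
This is a continuous Markov process in $\cC$. For $t>0$ its kernel $\Pi_t(x,\cdot)$ is the image by $a'\mapsto(\tau+t)(d+a')$ of
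$$\frac{q_{1/\tau-1/(\tau+t)}(a,a')\,q_{1/(\tau+t)}(a',b)}{q_{1/\tau}(a,b)}\,\phi(a')^2\,da'.$$

\begin{prop}\label{sheet}
The law of $X_t$ is $\int\Pi_t(x,dy)\,\mu_y$, so $\rad X_t$ has law $\Pi_t(x,\cdot)$. If $x$ and $\gamma$ are interior to $\cC$, then $Y$ is the space-time Brownian motion with drift $\gamma$, started at $x$ and conditioned to stay in $\cC$ forever.
\end{prop}

\begin{proof}
The Laplace transform of $X_t$ is $e^{tN}\Phi_x$. By \eqref{laplace} and the semigroup property of $q$, it equals $\int\Pi_t(x,dy)\Phi_y$.

Let $V$ be a Brownian motion on $E$ with drift $b$, started at $\tau a$. By time inversion, $s\mapsto sV_{1/s-\tau}$ is a Brownian bridge from $b$ to $a$ of duration $1/\tau$. The process $(\tau+t)d+V_t$ stays in $\cC$ exactly when this bridge stays in $\cA$. Conditioned on that event, it is the bridge of the kernel $u_t$, which is the bridge of $Z$ by Lemma \ref{heat}.
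\end{proof}

\section{Scaling limit of the currents and of the highest weights}\label{limit}

Let $A$ be a fixed noncommutative polynomial in the currents $\xi_n(f)$. We write $P_A$ for the polynomial on $\Omega$ obtained by replacing each $\xi_n(f)$ by $\xi(f)$. We begin with irreducible modules.

\begin{prop}\label{irreducible}
For all $A$ and all $T>0$,
$$\lim_{n\to\infty}\ \sup_{\lambda\in P_+,\ \ell(\lambda)\le Tn}\Big|\langle A\rangle_{V(\lambda)}-\int P_A\,d\mu_{\bar\lambda/n}\Big|=0.$$
\end{prop}

\begin{proof}
The moments of $\mu_x$ are continuous in $x$. By compactness it is enough to show that $\langle A\rangle_{V(\lambda_n)}\to\int P_A\,d\mu_x$ when $\bar\lambda_n/n\to x=\tau(d+a)$. For $z\in E$, let $\langle\cdot\rangle^z$ be the state on $V(\lambda_n)$ defined with $z$ in place of $b$. Proposition \ref{character} and \eqref{gap} give
\begin{equation}\label{cartan}
\langle e^{\xi_n(y)}\rangle^z=\frac{\ch_{\lambda_n}((d+z+y)/n)}{\ch_{\lambda_n}((d+z)/n)}\longrightarrow\int e^{\xi(y)}d\mu^z_x,\qquad y,z\in E.
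\end{equation}
Here we use $a_{\lambda_n}\to a$ if $\tau>0$, and $n/(\ell(\lambda_n)+\kappa)\to\infty$ if $\tau=0$.

Suppose first that $(\alpha|d+z)\ne0$ for every root $\alpha$. We prove $\langle A\rangle^z\to\int P_A\,d\mu_x^z$ by induction on the degree. We may assume that $A$ is a product of currents $\xi_n(f)$, each $f$ being in $E$ or in a root space. If all are in $E$, they commute and \eqref{cartan} applies. Otherwise move a factor $\xi_n(g)$, $g\in\mathfrak g_\alpha$, to the left. By \eqref{comm} and the induction hypothesis this changes the expectation by $O(1/n)$. So let $A=\xi_n(g)A'$. By \eqref{kms},
$$n\big(1-e^{-(\alpha|d+z)/n}\big)\langle\xi_n(g)A'\rangle^z=\big\langle n[\xi_n(g),A']\big\rangle^z.$$
By \eqref{comm}, the operator on the right has lower degree than $A$, and its expectation tends to $\int\mathcal D_gP_{A'}\,d\mu^z_x$. Lemma \ref{ibp} completes the induction step.

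To reach the remaining values of $z$, consider the functions
$$z\longmapsto\frac{\tr_{V(\lambda_n)}(e^{(d+z)/n}A^*A)}{\ch_{\lambda_n}(d/n)}.$$
They are sums of exponentials with nonnegative coefficients, hence convex. By the first case and \eqref{cartan}, they converge on a dense set to the continuous function $\int|P_A|^2e^{\xi(z)}d\mu^0_x$. They therefore converge to it everywhere, and in particular at $z=b$. Together with \eqref{cartan} this proves the claim for $A^*A$. By polarization, such polynomials span all polynomials.
\end{proof}

\begin{defn}
A sequence of finite tensor products $M_n$ is \emph{convergent} if $\ell(M_n)/n$ has a finite limit $\tau$, and one can write $M_n=\bigotimes_{j\ge1}V(\omega_{n,j})$, with $\omega_{n,j}=0$ for large $j$, in such a way that $\bar\omega_{n,j}/n$ has a limit $x_j\in\cC$ for each $j$ and
$$\lim_{J\to\infty}\ \limsup_{n\to\infty}\ \sup_{j>J}\ \ell(\omega_{n,j})/n=0.$$
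\end{defn}

Every sequence with $\ell(M_n)=O(n)$ has a convergent subsequence, as one sees by ordering the factors by decreasing level. A tensor product of finitely many convergent sequences is convergent. To a convergent sequence we attach the function
\begin{equation}\label{Phi}
\Phi(f)=e^{(\tau-\sum_j\ell(x_j))N(f)}\prod_j\Phi_{x_j}(f).
\end{equation}
The product converges by \eqref{gap}, and $\Phi$ is multiplicative under tensor products. It describes a white noise plus independent conditioned noises, one for each macroscopic factor.

Below, $F$ always denotes a continuous real function on $\cC$. The operators $F(\bar\Lambda/n)$ are bounded uniformly in $n$, because the level is $O(n)$.

\begin{prop}\label{one}
Let $(M_n)$ be convergent, with highest weights $\Lambda_n$. Then $\Phi$ is the Laplace transform of a probability measure $\mu$ on $\Omega$, called the limit law of $(M_n)$. It is a mixture of the $\mu_x$ of level $\tau$, and for all $F$ and $A$,
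$$\big\langle F(\bar\Lambda_n/n)A\big\rangle_{M_n}\longrightarrow\int F(\rad_\tau\xi)\,P_A(\xi)\,d\mu(\xi).$$
\end{prop}

\begin{proof}
Let $y\in E$. Proposition \ref{character} and \eqref{gap} show that, uniformly for $\ell(\omega)\le Tn$,
$$\log\langle e^{\xi_n(y)}\rangle_{V(\omega)}=\frac{\ell(\omega)}nN(y)+O\Big(\frac{\ell(\omega)^2}{n^2}\Big).$$
Indeed the error vanishes at level zero. At a positive level it is $O(e^{-c_0n/(\ell(\omega)+\kappa)})$, and $\ell(\omega)+\kappa=O(\ell(\omega))$. Apply this to the factors $j>J$ and \eqref{cartan} to the others, and let $J\to\infty$. We get $\langle e^{\xi_n(y)}\rangle_{M_n}\to\Phi(y)$.

Let $m_n(\lambda)$ be the probability that $\Lambda_n=\lambda$. Decomposing $M_n$ into irreducible modules gives
$$\big\langle F(\bar\Lambda_n/n)A\big\rangle_{M_n}=\sum_\lambda m_n(\lambda)F(\bar\lambda/n)\langle A\rangle_{V(\lambda)}.$$
The variables $\bar\Lambda_n/n$ stay in a compact set. Take a subsequence along which their laws converge to a measure $m$; it is carried by the points of level $\tau$. By Proposition \ref{irreducible}, the sum tends to
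\begin{equation}\label{mixture}
\int m(dx)F(x)\int P_A\,d\mu_x.
\end{equation}
In the same way \eqref{cartan} gives $\Phi(y)=\int m(dx)\Phi_x(y)$ for $y\in E$.

By \eqref{laplace} and \eqref{Phi}, each of $\Phi(f)$ and $\int m(dx)\Phi_x(f)$ is $e^{\tau N(f)}$ times a function of $\{f+b\}$. Constant loops already give every value of $\{f+b\}$. So the two expressions agree for all $f$, and $\mu=\int m(dx)\mu_x$ has Laplace transform $\Phi$. In particular $\mu$ does not depend on the subsequence. Since $\rad_\tau=x$ under $\mu_x$, the quantity \eqref{mixture} is the announced limit.
\end{proof}

We say that a family of operators \emph{converges in moments} to a family of random variables if the expectation of every finite product of the operators, in any order, tends to the expectation of the corresponding product of the variables.

\begin{theo}\label{general}
Let $(M_n^i)$, $i\in I$, be finitely many convergent sequences, with limit levels $\tau^i$. Let $\xi^i$ be independent random paths with the corresponding limit laws. For nonempty $S\subset I$, let $\Lambda_n^S$ be the highest weight of $\bigotimes_{i\in S}M_n^i$, and put $\xi^S=\sum_{i\in S}\xi^i$ and $\tau^S=\sum_{i\in S}\tau^i$. Let $\xi_n^i(f)$ be the currents of $M_n^i$. Then, on $\bigotimes_{i\in I}M^i_n$, the family
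$$\big(\xi_n^i(f),\ F(\bar\Lambda_n^S/n)\big)_{i,f,S,F}\quad\text{converges in moments to}\quad\big(\xi^i(f),\ F(\rad_{\tau^S}\xi^S)\big)_{i,f,S,F}.$$
\end{theo}

\begin{proof}
By linearity we take each $f$ in $E$ or in a root space. We call the operators of the family letters, and their products words. All letters are homogeneous, and the $F(\bar\Lambda^S_n/n)$ have degree $0$.

The expectation of a word in the currents alone factorizes over $i$, so it has the right limit by Proposition \ref{one}. The other letters are uniformly bounded. Lemma \ref{holder} then shows that the expectation of any word is bounded as $n\to\infty$.

We argue by induction on the number of letters of the second kind. Consider a word $A'F_nA''$ with $F_n=F(\bar\Lambda^S_n/n)$. Let $P'$, $F_\infty$, $P''$ be the random variables which correspond to its three factors. Given $\varepsilon>0$, choose a noncommutative polynomial $A$ in the currents $\sum_{i\in S}\xi^i_n(f)$ such that
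$$\E|F_\infty-P_A(\xi^S)|^2\le\varepsilon^2.$$
This is possible because polynomials are dense in $L^2$. The sequence $\bigotimes_{i\in S}M^i_n$ is convergent, its limit law is that of $\xi^S$, and $F_n$ commutes with $A$. Expanding the square and using Proposition \ref{one}, we find
\begin{equation}\label{L2}
\lim_{n\to\infty}\big\langle(F_n-A)^*(F_n-A)\big\rangle=\E|F_\infty-P_A(\xi^S)|^2\le\varepsilon^2.
\end{equation}
By \eqref{kms} and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle A'(F_n-A)A''\rangle|&=e^{O(1/n)}\,|\langle A''A'(F_n-A)\rangle|\\
&\le e^{O(1/n)}\big\langle A''A'(A''A')^*\big\rangle^{1/2}\big\langle(F_n-A)^*(F_n-A)\big\rangle^{1/2}.
\end{align*}
By \eqref{L2} the upper limit is at most $C\varepsilon$, where $C$ does not depend on $A$. By the induction hypothesis, $\langle A'AA''\rangle$ tends to $\E[P'P_A(\xi^S)P'']$. This differs from $\E[P'F_\infty P'']$ by at most $\varepsilon\|P'P''\|_2$. Letting $\varepsilon\to0$ ends the proof.
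\end{proof}

The following consequences concern ordinary random variables, whose laws are given by multiplicities. Each radial part is taken at the limit level of the module considered.

\begin{cor}\label{heckman}
Let $\lambda_n\in P_+$ satisfy $\bar\lambda_n/n\to x\in\cC$.
\begin{enumerate}
\item Let $\omega_n\in P_+$ satisfy $\bar\omega_n/n\to y\in\cC$, and let $\Lambda_n(k)$ be the chain with kernel $Q_{\omega_n}$ started at $\lambda_n$. Then $(\bar\Lambda_n(k)/n)_{k\ge0}$ converges in law to $(\rad(\xi^0+\dots+\xi^k))_{k\ge0}$, where the $\xi^j$ are independent, $\xi^0$ has law $\mu_x$, and the others have law $\mu_y$.
\item Suppose that $\sigma$ is trivial. Let $\mathfrak k'\subset\mathfrak k$ be a simple subalgebra with a Cartan subalgebra $iE'$ such that $b\in E'\subset E$, and let $\mathfrak g'\subset\mathfrak g$ be its affine algebra. Let $\Lambda'_n$ be the highest weight of $V(\lambda_n)$ as a $\mathfrak g'$-module. Then $\bar\Lambda'_n/n$ converges in law to the radial part, for $\mathfrak k'$, of the orthogonal projection on $i\mathfrak k'$ of a path of law $\mu_x$.
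\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{general} for irreducible factors and $S=\{0,\dots,k\}$.

For the second, $V(\lambda_n)$ is unitary, and $d$ is bounded above with finite-dimensional eigenspaces. So $V(\lambda_n)$ is a direct sum of integrable highest weight $\mathfrak g'$-modules. Let $G'$ be the simply connected group of $\mathfrak k'$. If $f$ takes values in $i\mathfrak k'$, the class in $G'$ of the holonomy of $f+b$ determines its class in $G$. Hence $\Phi_x(f)$ is $e^{\ell(x)N(f)}$ times a function of the former class. By \eqref{cartan}, the last two paragraphs of the proof of Proposition \ref{one} now apply to $\mathfrak g'$, with $\Phi$ the restriction of $\Phi_x$. This restriction is the Laplace transform of the projected path.
\end{proof}

\section{Scaling limit of the quantum random walk and of the Markov chain}\label{chain}

Let $\lambda_n,\omega_n\in P_+$ satisfy
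$$\bar\lambda_n/n\to x\in\cC,\qquad 0<\ell_n:=\ell(\omega_n)=o(n).$$
Consider the quantum random walk $\xi_n(k,f)$ started at $\lambda_n$ with step $\omega_n$, and its highest weights $\Lambda_n(k)$. The level of $\Lambda_n(k)$ is $L_k=\ell(\lambda_n)+k\ell_n$. Put $k_n(t)=\lfloor nt/\ell_n\rfloor$ and $s_n=n^2\sqrt{2c(\ell_n)/\ell_n}$. The centred and rescaled $\delta$-coordinate of the chain is
$$D_n(k)=\frac{(\Lambda_n(k)-\lambda_n-k\omega_n\,|\,d)+n^2\big(kc(\ell_n)+c(L_0)-c(L_k)\big)}{s_n}.$$

\begin{theo}\label{main}
Let $X$ be the Brownian sheet started from $x$, and let $B$ be an independent standard real Brownian motion.
\begin{enumerate}
\item The family
$$\Big(\xi_n(k_n(t),f),\ F\big(\bar\Lambda_n(k_n(t))/n\big),\ D_n(k_n(t))\Big)_{t,f,F}$$
converges in moments to $\big(X_t(f),\ F(\rad X_t),\ B_t\big)_{t,f,F}$.
\item The process $(\rad X_t)_{t\ge0}$ has the finite-dimensional laws of the conditioned process $Y$. In the Skorokhod topology, $\big(\bar\Lambda_n(k_n(t))/n,\ D_n(k_n(t))\big)_{t\ge0}$ converges in law to $(Y_t,B_t)_{t\ge0}$, with $Y$ and $B$ independent.
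\end{enumerate}
\end{theo}

\begin{proof}
Fix $0=t_0<\dots<t_p$. Put $M_n^0=V(\lambda_n)$ and $M_n^i=V(\omega_n)^{\otimes(k_n(t_i)-k_n(t_{i-1}))}$ for $i\ge1$. These sequences are convergent. By \eqref{Phi}, their limit laws are those of $X_0$ and of $X_{t_i}-X_{t_{i-1}}$. So Theorem \ref{general} gives the first assertion without the operators $D_n$, which we now add.

\emph{The $\delta$-coordinate.} Fix $u\in\R$, and put $\theta=u/s_n$ and $n'=n/(1+\theta n)$, so that $1/n'=1/n+\theta$. The numbers $c(\ell_n)$ lie between two positive constants, hence $\theta^2n^3\to0$ and $\theta n\to0$. Let $\lambda\in P_+$ have level $\ell\le Tn$. For $L=\kappa$ and for $L=\ell+\kappa$, \eqref{gap} gives
$$|\log q_{n'/L}-\log q_{n/L}|=O\big(|\theta|n^2L^{-1}e^{-c_0n/2L}\big)=O(|\theta|L).$$
Also $r_\lambda=(\lambda|d)+O(\ell+\kappa)$. Since $\langle e^{\theta\gamma}\rangle_{V(\lambda)}=\ch_\lambda(\gamma/n')/\ch_\lambda(\gamma/n)$, Proposition \ref{character} yields, uniformly in $\lambda$,
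\begin{equation}\label{energy}
\log\big\langle e^{\theta(\gamma-(\lambda|d)+n^2c(\ell))}\big\rangle_{V(\lambda)}=\frac{c(\ell)\theta^2n^3}{1+\theta n}+O\big(|\theta|(\ell+\kappa)\big).
\end{equation}

Consider the operators
\begin{align*}
\eta(k)&=s_n^{-1}\big(\gamma-k(\omega_n|d)+kn^2c(\ell_n)\big)&&\text{on }V(\omega_n)^{\otimes k},\\
R(k)&=s_n^{-1}\big(\gamma-(\Lambda_n(k)|d)+n^2c(L_k)\big)&&\text{on }V(\lambda_n)\otimes V(\omega_n)^{\otimes k}.
\end{align*}
They are symmetric and homogeneous of degree $0$, and
\begin{equation}\label{split}
D_n(k)=\eta(k)+R(0)-R(k).
\end{equation}
Apply \eqref{energy} to each factor for $\eta(k)$, and to each irreducible component for $R(k)$. Uniformly in $k$ and in the starting weight, as long as $L_k\le Tn$, we get
\begin{equation}\label{etaR}
\log\langle e^{u\eta(k)}\rangle=\frac{u^2k\ell_n}{2n}+o(1),\qquad\log\langle e^{uR(k)}\rangle=o(1).
\end{equation}
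So all moments of $R(k)$ tend to $0$, and those of $\eta(k)$ are bounded. By Lemma \ref{holder}, the expectation of a word which contains a letter $R(k)$ tends to $0$. We may therefore replace $D_n(k_n(t_i))$ by $\eta^1+\dots+\eta^i$, where $\eta^i$ is the operator $\eta$ of $M_n^i$.

Let $i\ge1$ and let $A$ be a polynomial in the currents of $M^i_n$. Then
$$\langle e^{u\eta^i}A^*A\rangle=\langle e^{u\eta^i}\rangle\,\langle A^*A\rangle',$$
where the last state is defined with $n'$ in place of $n$. As $n'/n\to1$, the sequence $(M_n^i)$ is convergent for the parameter $n'$, with the same limit law. By Proposition \ref{one} and \eqref{etaR},
$$\langle e^{u\eta^i}A^*A\rangle\longrightarrow e^{u^2(t_i-t_{i-1})/2}\ \E|P_A(X_{t_i}-X_{t_{i-1}})|^2,\qquad u\in\R.$$
The left side is the Laplace transform of a positive measure, so its derivatives at $u=0$ converge as well. By polarization we obtain the limits of all the $\langle(\eta^i)^jA\rangle$. The order of the letters does not affect the limits, because $[\eta^i,\xi^i_n(f)]=s_n^{-1}\xi^i_n([\gamma,f])$. Hence $(\xi_n^i,\eta^i)$ converges in moments to $(X_{t_i}-X_{t_{i-1}},B_{t_i}-B_{t_{i-1}})$.

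The state is a product, so all words in the $\xi^i_n(f)$ and the $\eta^i$ have the right limit. This is the starting point of the induction in the proof of Theorem \ref{general}. The rest of that proof is unchanged when the homogeneous letters $\eta^i$ are added. The first assertion follows.

\emph{The law of the limit.} Take any $\lambda'_n\in P_+$ and integers $j_n\ge0$ with $\bar\lambda'_n/n\to x'$ and $j_n\ell_n/n\to t$. Apply Propositions \ref{one} and \ref{sheet} to $V(\lambda'_n)\otimes V(\omega_n)^{\otimes j_n}$. For the chain started at $\lambda'_n$, they show that
\begin{equation}\label{kernel}
\text{the law of }\bar\Lambda_n(j_n)/n\text{ tends to }\Pi_t(x',\cdot),
\end{equation}
where $\Pi_0(x',\cdot)$ is the Dirac mass at $x'$. So the kernels converge locally uniformly in the starting point. By the Markov property, the finite-dimensional laws of $\bar\Lambda_n(k_n(t))/n$ tend to those of $Y$. By the first assertion they also tend to those of $\rad X$. Moreover the pair in the second assertion converges to $(Y,B)$ in finite-dimensional laws, since these laws are determined by their moments.

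\emph{Tightness.} We use Aldous's criterion \cite{Al}: it suffices that the increment between a bounded stopping time and that time plus $\varepsilon_n$ tends to $0$ in probability whenever $\varepsilon_n\to0$. By the strong Markov property, and because $D_n$ is an additive functional of the chain, it is enough to prove the following. If $\ell(\lambda'_n)=O(n)$ and $j_n\ell_n/n\to0$, then for the chain started at $\lambda'_n$ both $(\bar\Lambda_n(j_n)-\bar\lambda'_n)/n$ and $D_n(j_n)$ tend to $0$ in probability. For the first variable, pass to a subsequence along which $\bar\lambda'_n/n$ converges and use \eqref{kernel} with $t=0$. For the second, \eqref{split} and \eqref{etaR} give $\langle D_n(j_n)^2\rangle\to0$.
\end{proof}

\begin{rem}
To recover the theorem of \cite{D2}, normalize the form as in that paper, take $\gamma=\bar\rho/\kappa$ and a fixed $\omega$ of level $\kappa$ (the level $h^\vee$ of \cite{D2}), and apply Theorem \ref{main} with $n/\kappa$ in place of $n$. Then $h=\rho/n$, up to a central element which cancels in \eqref{Q}. If $\bar\lambda_n/n\to x$, we find that $\bar\Lambda_n(\lfloor nt\rfloor)/n$ converges to $\kappa^{-1}Y_{\kappa^2t}$, with $Y_0=\kappa x$. For $x$ interior to $\cC$, Proposition \ref{sheet} identifies this process as the space-time Brownian motion with drift $\bar\rho$, started at $x$ and conditioned to stay in $\cC$.
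\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Stopping times and tightness}, Ann. Probab. 6 (1978), 335--340.

\bibitem{AM} A. Alekseev and S. Monnier, \emph{Quantization of Wilson loops in Wess--Zumino--Witten models}, J. High Energy Phys. 08 (2007), 039.

\bibitem{BG} C. Bachas and M. Gaberdiel, \emph{Loop operators and the Kondo problem}, J. High Energy Phys. 11 (2004), 065.

\bibitem{Ba} G. Baverez, \emph{Unitarising measures for Kac--Moody algebras}, arXiv:2602.06094.

\bibitem{Bi} P. Biane, \emph{Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields 89 (1991), 117--129.

\bibitem{BD} P. Bougerol and M. Defosseux, \emph{Pitman transforms and Brownian motion in the interval viewed as an affine alcove}, arXiv:1808.09182.

\bibitem{D1} M. Defosseux, \emph{The affine Lie algebra $\hat{\mathfrak{sl}}_2(\C)$ and a conditioned space-time Brownian motion}, arXiv:1401.3115.

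\bibitem{D2} M. Defosseux, \emph{Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers}, arXiv:1410.7229.

\bibitem{D3} M. Defosseux, \emph{Kirillov--Frenkel character formula for loop groups, radial part and Brownian sheet}, arXiv:1603.02316.

\bibitem{D4} M. Defosseux, \emph{Mouvement brownien et alg\`ebres de Kac--Moody affines}, Habilitation thesis, arXiv:2011.08180.

\bibitem{D5} M. Defosseux, \emph{Brownian paths in an alcove and the Littelmann path model}, arXiv:2103.15656.

\bibitem{F} I. B. Frenkel, \emph{Orbital theory for affine Lie algebras}, Invent. Math. 77 (1984), 301--352.

\bibitem{GW} N. Giri and W. von Waldenfels, \emph{An algebraic version of the central limit theorem}, Z. Wahrsch. Verw. Gebiete 42 (1978), 129--134.

\bibitem{H} G. J. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. 67 (1982), 333--356.

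\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Ku} G. Kuperberg, \emph{Random words, quantum statistics, central limits, random matrices}, arXiv:math/9909104.

\bibitem{LLP} C. Lecouvey, E. Lesigne and M. Peign\'e, \emph{Conditioned random walks from Kac--Moody root systems}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{M} E. Meinrenken, \emph{Convexity for twisted conjugation}, Math. Res. Lett. 24 (2017); arXiv:1512.09000.

\bibitem{W} R. Wendt, \emph{Weyl's character formula for non-connected Lie groups and orbital theory for twisted affine Lie algebras}, J. Funct. Anal. 180 (2001), 31--65; arXiv:math/9909059.

\bibitem{Z} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
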